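\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cD}{\mathcal D}
\newcommand{\fa}{\mathfrak a}
\newcommand{\f}{\varphi}
\newcommand{\s}{\sigma}
\newcommand{\w}{\omega}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Poly}{Poly}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prp}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{rmk}[lem]{Remark}

\begin{document}

\title[Locally compact nilspaces]{Hilbert's fifth problem for nilspaces: inverse limits, Euclidean factors and topological dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
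A nilspace is a space with distinguished sets of cubes, subject to a few completion axioms. By work of Antol\'\i n Camarena and Szegedy and of Gutman, Manners and Varj\'u, a compact nilspace is an inverse limit of nilspaces whose structure groups are Lie groups. We develop the corresponding theory for locally compact nilspaces.

Our main result is a Gleason--Yamabe theorem. Every locally compact nilspace is an increasing union of open subnilspaces, each of which is an inverse limit of Lie-fibered nilspaces along proper fibrations. We also show that every real cocycle on a locally compact nilspace is a coboundary. It follows that the vector parts of all the structure groups split off as one direct factor. In particular, if the spaces of cubes are connected, then the nilspace is the product of a Euclidean space and an inverse limit of compact nilmanifolds.

As applications, we describe the topologically transitive actions of compactly generated groups by translations, and we prove that a connected, locally connected nilspace of finite dimension is a homogeneous space of a nilpotent Lie group.
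\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sc:intro}

Nilspaces grew out of the parallelepiped structures of Host and Kra \cite{HK08}, and were defined in general by Antol\'\i n Camarena and Szegedy \cite{ACS}. Their structure theory derives nilpotent Lie groups from axioms that mention neither a group law nor a smooth structure. For compact nilspaces this was achieved in \cite{ACS}, and then with different proofs and with applications to dynamics by Gutman, Manners and Varj\'u \cite{GMV1,GMV2,GMV3}.

These results are the counterpart of von Neumann's solution of Hilbert's fifth problem for compact groups. For groups, the theory was completed by Gleason, Montgomery, Zippin and Yamabe, who required only local compactness \cite{MZ}. In this paper we take the same step for nilspaces.

Noncompact nilspaces are already needed in the study of compact ones. Candela, Gonz\'alez-S\'anchez and Szegedy \cite{CGS23} defined locally compact nilspaces, proved the weak structure theorem for them, and used them to present compact nilspaces as quotients of free ones. Their proof of the Jamneshan--Tao conjecture \cite{CGS26} rests on this work. Their finer results on noncompact nilspaces assume that the structure groups are compactly generated Lie groups. We show how a general locally compact nilspace reduces to that case.

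All phase spaces and structure groups below are Hausdorff and second countable, and all nilspaces are ergodic.

\subsection{Locally compact nilspaces}

A \textbf{morphism of discrete cubes} is a map $\{0,1\}^\ell\to\{0,1\}^k$ each of whose coordinates is $0$, $1$, $\w_i$ or $1-\w_i$. Suppose that $X$ carries sets of \textbf{cubes} $C^\ell(X)\subseteq X^{\{0,1\}^\ell}$. An $\ell$-\textbf{corner} is a map $\{0,1\}^\ell\setminus\{\vec1\}\to X$ that restricts to a cube on each face $\{\w_i=0\}$.

\begin{dfn}[{\cite[Definition 2.1]{CGS23}}]
A \textbf{locally compact nilspace} of degree at most $s$ is a nonempty locally compact space $X$ with closed sets of cubes $C^\ell(X)$, $\ell\ge0$, such that:
\begin{enumerate}
\item cubes are preserved by morphisms of discrete cubes, and $C^1(X)=X^2$;
\item for every $\ell$, the restriction map from $\ell$-cubes to $\ell$-corners is surjective and open;
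\item for $\ell=s+1$ this map is injective.
\end{enumerate}
\end{dfn}

Openness is automatic if $X$ is compact. From now on, \emph{nilspace} means locally compact nilspace of some finite degree.

A \textbf{subnilspace} is a closed subset that forms a nilspace with the cubes it contains. A \textbf{morphism} is a continuous map that takes cubes to cubes. A morphism $\f$ is a \textbf{fibration} if, for every corner $\lambda$, each completion of $\f\circ\lambda$ is the image of a completion of $\lambda$.

We write $[c_0,c_1]$ for the concatenation of two configurations along some coordinate. Nilspaces have the \textbf{gluing property}: if $[c_0,c_1]$ and $[c_1,c_2]$ are cubes, then so is $[c_0,c_2]$ \cite[Proposition 6.2]{GMV1}. If $g$ is a transformation and $F$ is a face, then $[g]_F.c$ is the result of applying $g$ to the vertices of $c$ that lie in $F$.

For a configuration $a$ in an abelian group $A$ we put
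\[
\partial a=\sum_\w(-1)^{|\w|}a(\w),\qquad |\w|=\textstyle\sum_i\w_i ,
\]
and for a function $f\colon X\to A$ we put $\partial f(c)=\partial(f\circ c)$. The nilspace $\cD_k(A)$ has underlying space $A$, and its cubes are the maps $\w\mapsto\sum_{|S|\le k}a_S\prod_{i\in S}\w_i$.

\subsection{Structure groups}

Let $A$ be a locally compact abelian group acting freely and continuously on a locally compact space $P$. An open continuous surjection $\pi\colon P\to Y$ is a \textbf{principal $A$-bundle} if its fibers are the orbits and the difference map $P\times_YP\to A$ is continuous. We start from the following known result.

\begin{thm}[Weak structure theorem, {\cite[Section 2]{CGS23}}]\label{th:weak}
Let $X$ be a nilspace of degree at most $s\ge1$. Its canonical factor $B=\pi_{s-1}(X)$ is a nilspace of degree at most $s-1$. The projection $X\to B$ is a fibration, and it is a principal bundle for a locally compact abelian group $A_s(X)$. The cubes of $X$ above a given $\ell$-cube of $B$ form one orbit of $C^\ell(\cD_s(A_s(X)))$.
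\end{thm}

Iteration gives the factors $\pi_i(X)$ and the \textbf{structure groups} $A_1(X),\dots,A_s(X)$. We call $X$ \textbf{compactly generated} if all these groups are compactly generated, and \textbf{Lie-fibered} if they are all Lie groups. We call $X$ \textbf{elementary} if both conditions hold. Lie groups are second countable, but need not be connected.

Even an elementary nilspace can be quite unlike a group. Let $P\to\T^2$ be the Heisenberg nilmanifold. Its $n$-th tensor power $P^{\otimes n}$ is the quotient of $P\times\T$ by $(a.x,t)\sim(x,t+na)$. The union $\bigsqcup_{n\in\Z}P^{\otimes n}$ is a nilspace of degree $3$, whose cubes are the images of the cubes of $\cD_1(\Z)\times P\times\cD_3(\T)$. Its connected components are circle bundles of every Euler number, so they fall into infinitely many homeomorphism types.

\subsection{Inverse limits}

We say that $X$ is a \textbf{proper inverse limit} of nilspaces $X_j$ if there are proper fibrations $X\to X_j$ that together separate points, each of which factors through the next. The connecting maps are then fibrations, by the combinatorial argument of \cite[Lemma 7.8]{GMV1}. By properness, $X\to\varprojlim X_j$ is a homeomorphism that identifies the cubes.

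\begin{thm}[Gleason--Yamabe theorem for nilspaces]\label{th:GY}
Let $X$ be a locally compact nilspace.
\begin{enumerate}
\item $X$ is the union of an increasing sequence of compactly generated subnilspaces that are both open and closed. In particular, if $X$ is connected, then it is compactly generated.
\item If $X$ is compactly generated, then it is a proper inverse limit of elementary nilspaces.
\end{enumerate}
\end{thm}

For compact $X$ this is \cite[Theorem 4]{ACS} and \cite[Theorem 1.27]{GMV3}. The proof is in Section \ref{sc:invlim}, and we describe it now.

As in \cite{GMV3}, we may assume that the top structure group is Lie and that $B=\varprojlim B_m$. We must identify the fibers of $X$ over any two points of $B$ with the same image in $B_m$, in a way that respects cubes. In the compact case one does this by straightening a continuous section, which is possible because the fibers of $B\to B_m$ are uniformly small. For us they are small only over compact sets. That method therefore gives a value of $m$ for each compact set, whereas we need a single $m$.

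The missing ingredient is Proposition \ref{pr:extend}, which plays the role of compact presentability for nilpotent groups. It says that a straight section over a large enough compact part of an elementary nilspace $Y$ extends globally. Crucially, the same compact set works for \emph{every} nilspace that fibers over $Y$, so it can be chosen before $m$. The same proposition gives part (1).

\subsection{Euclidean factors}

A locally compact abelian group has the form $\R^d\times A'$, where $A'$ has a compact open subgroup. Nilpotent groups have no such decomposition. For example, the quotient of the Heisenberg group by a lattice in its center is not a direct product of $\R^2$ and $\T$. Nilspaces turn out to behave like abelian groups in this respect. Following \cite{GMV3}, we call $X$ \textbf{strongly connected} if $C^\ell(X)$ is connected for all $\ell$.

\begin{thm}\label{th:split}
Every locally compact nilspace $X$ of degree at most $s$ is isomorphic to a product
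\[
\cD_1(\R^{d_1})\times\dots\times\cD_s(\R^{d_s})\times X',
\]
where each structure group of $X'$ has a compact open subgroup. If $X$ is strongly connected, then $X'$ is compact, and it is an inverse limit of nilmanifolds with their Host--Kra cubes.
\end{thm}

The proof rests on a vanishing theorem. An $n$-\textbf{cocycle} is a continuous function $\rho$ from $C^n(X)$ to an abelian group that is invariant under permutations of the coordinates and is \textbf{additive} in each coordinate:
\[
\rho([c_0,c_2])=\rho([c_0,c_1])+\rho([c_1,c_2]).
\]

\begin{thm}\label{th:real}
Every real-valued $n$-cocycle on a locally compact nilspace has the form $\partial f$ for a continuous real function $f$.
\end{thm}

On compact nilspaces this follows by averaging \cite{ACS,GMV2}, and on free nilspaces it is contained in \cite[Theorem 4.1]{CGS23}. Averaging does not use invariance under permutations. Here that invariance is essential, as the signed area of a parallelogram in $\cD_1(\R^2)$ shows. Our proof differentiates the cocycle along a closed copy of $\Z$ in the top structure group, trivializes the derivative by induction, and passes to the quotient by $\Z$.

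We deduce that a continuous deformation of a split extension remains split (Proposition \ref{pr:homotopy}). Theorem \ref{th:split} follows by shrinking the Euclidean factor of the base to a point.

\subsection{Translations and topological dynamics}

A homeomorphism $g$ of $X$ is a \textbf{translation} if $[g^{\pm1}]_F.c$ is a cube for every cube $c$ and every face $F$ of codimension one. If $X$ has degree at most $s$, then the translations form a nilpotent group $\Aut(X)$ of class at most $s$. They commute with $A_s(X)$ and induce translations of $\pi_{s-1}(X)$; see \cite[Section 3.2.4]{Can}.

\begin{thm}\label{th:dyn}
Let $H$ be a topological group in which some compact set generates a dense subgroup. Suppose that $H$ acts continuously by translations on a locally compact nilspace $X$ of degree at most $s$, and that some orbit is dense. Then $(H,X)$ is an inverse limit, along proper factor maps, of systems $(H,G_j/\Gamma_j)$. Here $G_j$ is a nilpotent Lie group of class at most $s$, the subgroup $\Gamma_j$ is closed, and $H$ acts through a continuous homomorphism $H\to G_j$.
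\end{thm}

For compact $X$ this is proved in \cite{GMV3}; see also \cite{CGS20}. It goes back to the theorem of Host, Kra and Maass \cite{HKM} for $H=\Z$.

\begin{rmk}
In one respect Theorem \ref{th:dyn} says less than its compact predecessors. There the nilspace structure is derived from the triviality of a regionally proximal relation, while we assume it. That derivation fails without compactness.

Indeed, let $E\subseteq\Z_5$ consist of the $5$-adic integers with all digits in $\{0,1\}$. Each set $E\cap(E+n)$, $n\in\Z$, is open and closed in $E$. So we may topologize $X=E+\Z$ by making the compact sets $E+n$ open. The map $x\mapsto x+1$ has dense orbits on $X$. Its regionally proximal relation is trivial, since $X$ injects continuously into the odometer $\Z_5$. However, if $e=\sum_j5^j$, then $2e\notin X$, so the corner $(0,e,e)$ has no completion to a dynamical cube.
\end{rmk}

Our last result answers the question of Hilbert's fifth problem in its original form.

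\begin{thm}\label{th:H5}
For a locally compact nilspace $X$ the following are equivalent:
\begin{enumerate}
\item $X$ is locally connected and has finite covering dimension;
\item $X$ is a topological manifold;
\item $X$ is Lie-fibered.
\end{enumerate}
If these hold and $X$ is connected, then $\Aut(X)$ is a nilpotent Lie group acting transitively on $X$.
\end{thm}

The compact, strongly connected case is \cite[Theorem A.1]{GMV3}. The proof is in the appendix.

\section{Torsors and fibrations}\label{sc:torsors}

This section sets up notation and recalls the two further results that we take from earlier work.

\subsection{Preliminaries on abelian groups}

We use the following facts from \cite{HR}. A compactly generated locally compact abelian group has the form $\R^a\times\Z^b\times K$ with $K$ compact. This class of groups is closed under closed subgroups, quotients and extensions. Every second countable locally compact abelian group $A$ has compact subgroups $N_1\supseteq N_2\supseteq\cdots$ with trivial intersection such that each $A/N_j$ is a Lie group. We call $(N_j)$ a \textbf{Lie sequence} for $A$.

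\begin{lem}\label{lm:bundle}
A principal $A$-bundle $P\to Y$ has the homotopy lifting property. If $A$ is a Lie group, then the bundle is locally trivial.
\end{lem}

\begin{proof}
The second claim is due to Gleason for compact $A$ and to Palais \cite{Pal} in general. For the first, take a Lie sequence. Then $P=\varprojlim P/N_j$. The maps $P/N_1\to Y$ and $P/N_{j+1}\to P/N_j$ are locally trivial bundles over paracompact spaces, so a homotopy can be lifted through them one after another.
\end{proof}

\subsection{Torsors}

\begin{dfn}
Let $Y$ be a nilspace and $k\ge1$. A \textbf{torsor} of degree $k$ over $Y$ with group $A$ is a principal $A$-bundle $\pi\colon P\to Y$ with a continuous \textbf{discrepancy} function
\[
D\colon\{c\in P^{\{0,1\}^{k+1}}:\pi\circ c\in C^{k+1}(Y)\}\to A .
\]
We require that $D$ be additive in each coordinate and invariant under permutations of the coordinates, and that $D(a.c)=D(c)+\partial a$ for every configuration $a$ in $A$.
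\end{dfn}

We declare a configuration in $P$ to be a cube if it lies over a cube and all its faces of dimension $k+1$ have discrepancy zero. This is the usual extension defined by a cocycle \cite[Section 3.3]{Can}. Thus $P$ satisfies the algebraic axioms of a nilspace, $\pi$ is a fibration, and the cubes above a given cube form one orbit of $C^\ell(\cD_k(A))$. Openness is checked in Lemma \ref{lm:lift}.

The bundle $X\to B$ of Theorem \ref{th:weak} is a torsor of degree $s$, with the discrepancy that vanishes on cubes. This discrepancy is additive by gluing. It is continuous because the completion of an $(s+1)$-corner depends continuously on the corner. Up to sign, it is the discrepancy of \cite{GMV3}.

A section $\s$ of $P$ over a subset $U\subseteq Y$ is \textbf{straight} if it is continuous and $D(\s\circ c)=0$ for all $(k+1)$-cubes $c$ with vertices in $U$. The torsor \textbf{splits} if it has a straight section over $Y$, and then $P\cong Y\times\cD_k(A)$. Two straight sections differ by a \textbf{polynomial} of degree at most $k$, meaning a continuous function $f$ with $\partial f=0$ on $(k+1)$-cubes. We write $\Poly_k(Y,A)$ for the group of these.

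Torsors can be pulled back along morphisms. If $N\le A$ is closed, then $P\to P/N$ and $P/N\to Y$ are torsors with groups $N$ and $A/N$. Given two torsors $P,P'$ over $Y$ with the same degree and group, we let $\Hom(P,P')=(P\times_YP')/A$. Its fiber over $y$ consists of the equivariant maps $P_y\to P'_y$. It is a torsor, in which a configuration $\tau$ has discrepancy $D(\tau c)-D(c)$, for any configuration $c$ in $P$ over the same cube. A straight section of $\Hom(P,P')$ is the same thing as an isomorphism of torsors.

Call $S\subseteq\{0,1\}^\ell$ a \textbf{down-set} if $\w\le\w'\in S$ implies $\w\in S$. A \textbf{partial cube} on $S$ is a map that restricts to a cube on $\{\w:\w\le\w'\}$ for each $\w'\in S$.

\begin{lem}\label{lm:lift}
Let $\f\colon Z\to Y$ be a finite composition of torsors, and let $S$ be a down-set.
\begin{enumerate}
\item If $\lambda\colon S\to Z$ is a partial cube and $\bar c$ is a cube of $Y$ extending $\f\circ\lambda$, then $\lambda$ extends to a cube over $\bar c$.
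\item If $(\lambda_j,\bar c_j)$ are such pairs and converge to $(c|_S,\f\circ c)$ for a cube $c$, then the extensions can be chosen to converge to $c$.
\end{enumerate}
In particular, $Z$ is a nilspace, and the maps $C^\ell(Z)\to C^\ell(Y)$ are open surjections.
\end{lem}

\begin{proof}
It suffices to treat one torsor, of degree $k$, and to add one minimal missing vertex $\w$ at a time. Then (1) is the fibration property. For (2), use the openness of $\pi$ to choose points $x_j\to c(\w)$ above $\bar c_j(\w)$. If $|\w|\le k$, these points are valid extensions. Otherwise the extension is unique. Up to sign, it differs from $x_j$ by the discrepancy of a $(k+1)$-dimensional face with top vertex $x_j$, and this discrepancy tends to zero.
\end{proof}

\begin{lem}\label{lm:tower}
Every fibration $\f\colon Z\to Y$ is a finite composition of torsors. Their groups are the structure groups $N_i$ of any fiber of $\f$, and $A_i(Z)/N_i\cong A_i(Y)$. Consequently:
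\begin{enumerate}
\item the pullback of $\f$ along a morphism is a fibration between nilspaces;
\item $\f$ is proper if and only if all the groups $N_i$ are compact;
\item $Z$ is elementary if and only if $Y$ and the fibers of $\f$ are elementary.
\end{enumerate}
\end{lem}

\begin{proof}
Write $Z_i=\pi_i(Z)$ and $Y_i=\pi_i(Y)$. The induced map $Z_i\to Y_i$ is equivariant with respect to a surjective homomorphism $A_i(Z)\to A_i(Y)$ \cite[Section 3.3]{Can}. This homomorphism is continuous, and hence open. Let $N_i$ be its kernel.

The map $Z_i/N_i\to Z_{i-1}\times_{Y_{i-1}}Y_i$ is continuous and equivariant, and it preserves cubes. It is therefore an isomorphism of torsors over $Z_{i-1}$. Thus $Z_i\to Z_{i-1}\times_{Y_{i-1}}Y_i$ is a torsor of degree $i$ with group $N_i$, and so is its pullback
\[
Z_i\times_{Y_i}Y\to Z_{i-1}\times_{Y_{i-1}}Y .
\]
The composition of these maps is $\f$. Restricting the tower to a point of $Y$ identifies the $N_i$ with the structure groups of the fiber. The three consequences follow.
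\end{proof}

In particular, Lemma \ref{lm:lift} applies to every fibration, including the map to a point.

\subsection{Free covers and averaging}

A nilspace is \textbf{free} if it is a finite product of nilspaces of the form $\cD_d(\Z)$ and $\cD_d(\R)$.

\begin{thm}[{\cite[Section 4]{CGS23}}]\label{th:free}
For every elementary nilspace $Y$ there is a fibration from a free nilspace onto $Y$.
\end{thm}

\begin{lem}\label{lm:const}
A real polynomial on a compact nilspace is constant.
\end{lem}

\begin{proof}
We use induction on the degree of the polynomial $f$, and then on the degree of the nilspace. A polynomial of degree $0$ is constant by ergodicity. Let $a$ belong to the top structure group. Since $[c,a.c]$ is a cube for every cube $c$, the function $f\circ a-f$ has smaller degree than $f$, so it is constant. The constant is zero because $f$ is bounded. Hence $f$ descends to the canonical factor.
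\end{proof}

The next lemma is the real-valued form of the cocycle theorem of \cite{GMV2}.

\begin{lem}\label{lm:average}
Let $\f\colon Z\to Y$ be a proper fibration, let $L\subseteq Y$ be compact, and let $n\ge1$. Let $\rho$ be a real $n$-cocycle defined on the cubes with vertices in $\f^{-1}(L)$. Then there is a unique continuous real function $u$ on $\{(z,z'):\f(z)=\f(z')\in L\}$ such that $u(z,z'')=u(z,z')+u(z',z'')$ and
\[
\rho(c)-\rho(c')=\sum_\w(-1)^{|\w|}u(c(\w),c'(\w))\qquad\text{whenever }\f\circ c=\f\circ c'.
\]
\end{lem}

\begin{proof}
The map $\f^{-1}(L)\to L$ is a fibration of finite degree between compact ergodic cubespaces with the gluing property. For such a map, \cite[Theorem 1.26]{GMV3} states the following. If a $\T$-valued cocycle varies by at most $\delta$ on the cubes above each cube of $L$, and $\delta$ is small, then the cocycle is the sum of a pullback from $L$ and a term $\partial f$. Here $f$ is continuous and varies by $O(\delta)$ on each fiber.

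Apply this to $\varepsilon\rho\bmod1$ for small $\varepsilon$, and let $\varepsilon u(z,z')$ be the small real lift of $f(z)-f(z')$. After multiplication by $\varepsilon$, both required identities hold modulo $1$ and all their terms are $O(\varepsilon)$. Hence they hold exactly.

The difference of two solutions is a polynomial on each compact nilspace $\f^{-1}(y)^2$, and it vanishes on the diagonal. It is zero by Lemma \ref{lm:const}.
\end{proof}

\section{Extending straight sections}\label{sc:extend}

Fix $k\ge1$ and put $n=k+1$. A subset of a nilspace is \textbf{closed under completion} if it contains $c(\vec0)$ whenever it contains the other vertices of an $n$-cube $c$. The zero set of a polynomial of degree at most $k$ is an example. This section is devoted to the following result.

\begin{prp}\label{pr:extend}
Let $Y$ be an elementary nilspace.
\begin{enumerate}
\item There is a compact set $K_0\subseteq Y$ such that, for every fibration $q\colon Z\to Y$, the only subset of $Z$ that contains $q^{-1}(K_0)$ and is closed under completion is $Z$.
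\item For every compact $K\subseteq Y$ there is a compact $K'\supseteq K$ with the following property. Let $q\colon Z\to Y$ be a fibration and let $P\to Z$ be a torsor of degree $k$. Then every straight section over $q^{-1}(K')$ agrees on $q^{-1}(K)$ with a straight section over $Z$.
\end{enumerate}
\end{prp}

\subsection{Fibrations over a free nilspace}

Let $F\subseteq\R^m$ be a free nilspace and let $p=(p_1,\dots,p_m)\colon Z\to F$ be a fibration. Put
\[
M=2^{n+1},\qquad r_0=M+2n+1,\qquad F_r=F\cap(-r,r)^m,\qquad Z_r=p^{-1}(F_r).
\]
An $n$-cube of $Z$ is \textbf{short} if its image has diameter at most $M$ in the supremum norm.

A vector $u\in\{-1,0,1\}^m$ is \textbf{admissible} at $z$ if $u_j=-\sgn p_j(z)$ whenever $|p_j(z)|>M$. An \textbf{inward cube} at $z$ is an $n$-cube $e$ with $e(\vec0)=z$ and $p(e(\eta))=p(z)+|\eta|u$ for some admissible $u$. Inward cubes exist by Lemma \ref{lm:lift}, and they are short.

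Suppose that $r\ge r_0$, that $z\in Z_{r+1}$, and that $u,u'$ are admissible at $z$. Then
\begin{equation}\label{eq:inward}
p(z)+tu+t'u'\in F_r\qquad\text{for all integers }0\le t,t'\le n\text{ with }t+t'\ge1.
\end{equation}
Indeed, the $j$-th coordinate has absolute value at most $M+2n$ if $|p_j(z)|\le M$, and at most $\max(|p_j(z)|-1,2n)$ otherwise.

\begin{lem}\label{lm:generate}
A subset of $Z$ that contains $Z_{r_0}$ and is closed under completion equals $Z$.
\end{lem}

\begin{proof}
By \eqref{eq:inward}, an inward cube at a point of $Z_{r+1}$ has its other vertices in $Z_r$. Now use induction on $r$.
\end{proof}

\begin{lem}\label{lm:short}
An $n$-cocycle $\rho$ on $Z$ that vanishes on short cubes is zero.
\end{lem}

\begin{proof}
For a cube $c$, write $p(c(\w))=\sum_Sa_S\prod_{i\in S}\w_i$, and put $\Phi(c)=\sum_{S\ne\emptyset}2^{|S|}\|a_S\|_1$. We use induction on $\lfloor\Phi(c)\rfloor$. If $\|a_S\|_\infty<2$ for all $S\neq\emptyset$, then $c$ is short.

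Otherwise, choose $S\ne\emptyset$ and a coordinate in which $a_S$ has absolute value at least $2$. Let $b$ be the unit vector in that coordinate with the same sign. Choose $i\in S$ and write $c=[c_0,c_1]$ along the $i$-th coordinate. The map
\[
\w\mapsto\sum_{S'\not\ni i}a_{S'}\prod_{l\in S'}\w_l+b\prod_{l\in S}\w_l
\]
is a cube of $F$. By Lemma \ref{lm:lift} it lifts to a cube $[c_0,c']$. By gluing, $[c',c_1]$ is also a cube.

We have $\Phi([c_0,c'])\le\Phi(c)-2^{|S|}$. The coefficients of $[c',c_1]$ are those of $c$, except that $b$ is subtracted from $a_S$ and added to $a_{S\setminus\{i\}}$. Hence $\Phi([c',c_1])\le\Phi(c)-2^{|S|-1}$. By induction $\rho$ vanishes on both cubes, and by additivity it vanishes on $c$.
\end{proof}

The proof of the next lemma compares the rows and columns of a cube of dimension $2n$. This device is familiar from the self-correction of polynomials \cite{AKKLR}.

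\begin{lem}\label{lm:extend}
Let $P\to Z$ be a torsor of degree $k$ and let $r\ge r_0$. Every straight section over $Z_r$ extends to a straight section over $Z$.
\end{lem}

\begin{proof}
If $d\colon\{0,1\}^n\times\{0,1\}^n\to P$ lies over a $2n$-cube of $Z$, then
\begin{equation}\label{eq:double}
\sum_\eta(-1)^{|\eta|}D(d(\cdot,\eta))=\sum_\w(-1)^{|\w|}D(d(\w,\cdot)).
\end{equation}
Indeed, both sides vanish when $d$ is a cube, and both increase by $\partial a$ when $d$ is replaced by $a.d$.

Suppose that $\s$ is a continuous section over $Z_r$ such that $D(\s\circ c)=0$ for all \emph{short} cubes $c$ in $Z_r$. We extend $\s$ to $Z_{r+1}$ while keeping this property. Repeating the step and then applying Lemma \ref{lm:short} to the cocycle $c\mapsto D(\s\circ c)$ will finish the proof.

For $z\in Z_{r+1}$ choose an inward cube $e$ at $z$, and define $\s(z)$ by the condition $D(\s\circ e)=0$. If $z\in Z_r$, this gives the old value.

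We check that the choice of $e$ does not matter. Let $e,e'$ be inward cubes at $z$, with vectors $u,u'$. By Lemma \ref{lm:lift} there is a $2n$-cube $d$ over $p(z)+|\w|u+|\eta|u'$ with $d(\cdot,\vec0)=e$ and $d(\vec0,\cdot)=e'$. By \eqref{eq:inward}, all its other rows and columns are short cubes in $Z_r$. Lift $d$ by $\s$ away from the origin, and arbitrarily at the origin. Then \eqref{eq:double} shows that the lifts of $e$ and $e'$ have the same discrepancy.

Next, let $c$ be a short cube in $Z_{r+1}$. The vector $u$ with $u_j=-\sgn p_j(c(\vec0))$ is admissible at every vertex of $c$. Choose a $2n$-cube $d$ over $p(c(\w))+|\eta|u$ with $d(\cdot,\vec0)=c$. All its columns $d(\w,\cdot)$ are inward cubes, and its rows other than $c$ are short cubes in $Z_r$. Hence \eqref{eq:double} gives $D(\s\circ c)=0$.

Finally, let $z_j\to z\in Z_{r+1}$ and let $e$ be an inward cube at $z$. By Lemma \ref{lm:lift} there are cubes $e_j\to e$ with $e_j(\vec0)=z_j$. For large $j$ they are short, and their other vertices lie in the open set $Z_r$. Choose $x_j\to\s(z)$ above $z_j$. If we replace the vertex $\s(z_j)$ of $\s\circ e_j$ by $x_j$, the discrepancy becomes $x_j-\s(z_j)$. This converges to $D(\s\circ e)=0$. Thus $\s(z_j)\to\s(z)$, and $\s$ is continuous.
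\end{proof}

\subsection{Proof of Proposition \ref{pr:extend}}

Let $\theta\colon F\to Y$ be a fibration from a free nilspace. For a fibration $q\colon Z\to Y$, we apply the preceding lemmas to $Z\times_YF\to F$.

For (1), take $K_0=\theta(\overline{F_{r_0}})$. The preimage in $Z\times_YF$ of a set closed under completion is again closed under completion, so Lemma \ref{lm:generate} applies.

For (2), note that $W=F\times_YF$ is elementary by Lemma \ref{lm:tower}. Let $K_W\subseteq W$ be the compact set that part (1) provides for $W$. Since $\theta$ is an open surjection, we can choose $r\ge r_0$ with
\[
K\subseteq\theta(F_r)\qquad\text{and}\qquad K_W\subseteq F_r\times F_r .
\]
Put $K'=\theta(\overline{F_r})$. This set does not depend on $Z$ or $P$.

Let $\s_0$ be a straight section over $q^{-1}(K')$. By Lemma \ref{lm:extend}, the pullback of $P$ to $Z\times_YF$ has a straight section $\s$ such that $\s(z,v)=\s_0(z)$ for $v\in F_r$. The function
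\[
(z,v,v')\mapsto\s(z,v)-\s(z,v')
\]
is a polynomial of degree at most $k$ on $Z\times_YW$. It vanishes above $K_W$, so by (1) it vanishes everywhere. Hence $\s$ descends to a section over $Z$. This section is continuous and straight, because $Z\times_YF\to Z$ is open and is surjective on cubes. It agrees with $\s_0$ on $q^{-1}(K)$.
\qed

\section{Inverse limits of locally compact nilspaces}\label{sc:invlim}

We prove Theorem \ref{th:GY}(2) in an equivariant form, which we need in Section \ref{sc:dyn}.

\begin{prp}\label{pr:equivariant}
Let $X$ be a compactly generated nilspace. Let $H$ act continuously on $X$ by translations, and suppose that a compact set $S$ generates a dense subgroup of $H$. Then $X$ is a proper inverse limit of elementary nilspaces $X_j$, such that the action descends to a continuous action by translations on each $X_j$.
\end{prp}

\subsection{Transport along small fibers}

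In this subsection $B$ is a proper inverse limit of elementary nilspaces $B_m$, with projections $\psi_m$. Also, $P\to B$ is a torsor of degree $k$ whose group $A$ is a Lie group, with Lie algebra $\fa$. Put
\[
R_m^{l}=\{(b_1,\dots,b_l)\in B^l:\psi_m(b_1)=\dots=\psi_m(b_l)\}.
\]
By Lemma \ref{lm:tower}, these are nilspaces that fiber properly over $B_1$. As $m$ grows they decrease to the diagonal. We fix compact sets $K_0\subseteq K'\subseteq B_1$ by applying Proposition \ref{pr:extend} to $B_1$, with $K=K_0$.

\begin{lem}\label{lm:rigid}
Let $f_h\in\Poly_k(R^l_{m_0},A)$ depend continuously on a parameter $h$ in a compact space. Suppose that every $f_h$ vanishes on the diagonal. Then for large $m$, every $f_h$ vanishes on $R^l_m$.
\end{lem}

\begin{proof}
The parts of the sets $R_m^l$ above $K_0$ are compact and decrease to a subset of the diagonal. For large $m$, all the $f_h$ are therefore so small on this part that their logarithms satisfy the polynomial identity in $\fa$. This part is a union of compact nilspaces $\psi_m^{-1}(y)^l$, each of which meets the diagonal. By Lemma \ref{lm:const}, $f_h$ vanishes on it. Now apply Proposition \ref{pr:extend}(1) to $R_m^l\to B_1$.
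\end{proof}

Let $Q\to B\times B$ be the torsor whose fiber over $(b,b')$ consists of the equivariant maps $P_b\to P_{b'}$. A \textbf{transport of level} $m$ is a straight section $\tau$ of $Q$ over $R_m^2$ such that
\[
\tau_{b,b}=\mathrm{Id}\qquad\text{and}\qquad\tau_{b',b''}\circ\tau_{b,b'}=\tau_{b,b''}.
\]
It restricts to a transport of every higher level.

\begin{lem}\label{lm:transport}
A transport of some level exists.
\end{lem}

\begin{proof}
Let $L=\psi_1^{-1}(K')$, which is compact. We first extend the identity section of $Q$ to a neighborhood of the diagonal in $L\times L$. Cover $L$ by finitely many open sets with continuous sections $\s_\alpha$ of $P$, and take a subordinate partition of unity $(\chi_\alpha)$ on $L$. Let $\tau^\alpha_{b,b'}$ send $\s_\alpha(b)$ to $\s_\alpha(b')$. If $(b,b')$ is near the diagonal, then the elements $\tau^\alpha_{b,b'}$ with $b\in\operatorname{supp}\chi_\alpha$ are defined and close to each other. Their average with weights $\chi_\alpha(b)$, taken in exponential coordinates, is the desired continuous section $\tau$.

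For large $m$, the section $\tau$ is defined on $R_m^2\cap(L\times L)$, which is the part of $R_m^2$ above $K'$. The cocycle $c\mapsto D(\tau\circ c)$ vanishes on diagonal cubes. By compactness it is uniformly small on this part when $m$ is large. It then equals $\exp\rho$ for a small $\fa$-valued cocycle $\rho$.

Apply Lemma \ref{lm:average}, one coordinate of $\fa$ at a time, to $\rho$ and the first projection $R_m^2\to B$. Put $g(b,b')=u((b,b'),(b,b))$. Comparing a cube $(c_1,c_2)$ with the diagonal cube $(c_1,c_1)$ gives $\rho=\partial g$. Thus $\exp(-g).\tau$ is straight above $K'$, and it is the identity on the diagonal.

By Proposition \ref{pr:extend}(2), this section agrees above $K_0$ with a straight section over all of $R_m^2$, which we again call $\tau$. The polynomial $b\mapsto\tau_{b,b}-\mathrm{Id}$ on $B$ vanishes above $K_0$, and hence everywhere. Finally,
\[
(b,b',b'')\mapsto\tau_{b',b''}\circ\tau_{b,b'}-\tau_{b,b''}
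\]
is a polynomial on $R_m^3$ that vanishes on the diagonal. By Lemma \ref{lm:rigid} it becomes zero once we increase $m$.
\end{proof}

\begin{lem}\label{lm:descend}
Let $\tau$ be a transport of level $m$. Let $P'$ be the quotient of $P$ in which each $x\in P_b$ is identified with all the points $\tau_{b,b'}(x)$. Then $P'$ is a torsor over $B_m$, and $P\cong\psi_m^*P'$. In particular, $P\to P'$ is a proper fibration.
\end{lem}

\begin{proof}
The equivalence relation is closed, and saturations of compact sets are compact. Hence $P'$ is locally compact, Hausdorff and second countable, and $P\to P'$ is proper. The free action of $A$ descends continuously, and its orbits are the fibers of the open map $P'\to B_m$. The difference map of $P'$ is continuous, because its composition with the proper surjection $P\times_{B_m}P\to P'\times_{B_m}P'$ is continuous. So $P'$ is a principal bundle whose pullback is $P$.

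Let $c'$ be a configuration in $P'$ over a cube of $B_m$. Lift that cube to $B$, let $c$ be the corresponding configuration in $P$, and put $D(c')=D(c)$. The result does not depend on the lift, because $\tau$ is straight. It is continuous, because $c\mapsto c'$ is a proper surjection. It is additive, because two cubes of $B_m$ with a common face have lifts with a common face. The other two axioms are immediate.
\end{proof}

\subsection{Proof of Proposition \ref{pr:equivariant}}

We use induction on the degree $s$, the case $s=0$ being trivial. By induction, $B=\pi_{s-1}(X)$ is an equivariant proper inverse limit of elementary nilspaces $B_m$. Take a Lie sequence $(N_j)$ for $A_s(X)$, and put $P_j=X/N_j$. The group $H$ acts on $P_j$. This action commutes with the structure group and preserves discrepancies.

We construct integers $m_1<m_2<\cdots$ and transports $\tau^j$ of level $m_j$ on $P_j$, such that $\tau^j$ is $H$-equivariant and induces a restriction of $\tau^{j-1}$ on $P_{j-1}$.

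Suppose that this has been done up to $j-1$. Lemma \ref{lm:transport} gives a transport $\tau^j$ on $P_j$. For $h\in S$, the function
\[
(b,b')\mapsto h^{-1}\circ\tau^j_{hb,hb'}\circ h-\tau^j_{b,b'}
\]
is a difference of straight sections, and it vanishes on the diagonal. If $j>1$, the same is true of the difference between $\tau^{j-1}$ and the transport that $\tau^j$ induces on $P_{j-1}$. By Lemma \ref{lm:rigid}, all these polynomials vanish on $R^2_{m_j}$ when $m_j$ is large enough. The elements of $H$ that preserve the restriction of $\tau^j$ to $R^2_{m_j}$ form a closed subgroup containing $S$, and this subgroup must be $H$.

Let $X_j$ be the quotient of $P_j$ given by Lemma \ref{lm:descend}. It is a torsor of degree $s$ over $B_{m_j}$ with group $A_s(X)/N_j$, so it is elementary. The map $X\to P_j\to X_j$ is a proper fibration. It factors through $X_{j+1}$, because the transports are compatible.

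These maps separate points. Two points with different images in $B$ are separated already in $B_{m_j}$ for large $j$. Two points $x$ and $a.x$ are separated as soon as $a\notin N_j$.

The action of $H$ descends to $X_j$ by equivariance. The quotient action is continuous because $X\to X_j$ is open, and it is by translations because cubes lift.
\qed

\subsection{Proof of Theorem \ref{th:GY}}

Part (2) is Proposition \ref{pr:equivariant} with $H$ trivial.

For part (1), we first show that every compact set $C\subseteq X$ lies in an open and closed, compactly generated subnilspace. We use induction on the degree $s$. Write $\pi\colon X\to B$ for the canonical projection, and put $A=A_s(X)$. By induction, $\pi(C)$ lies in an open and closed, compactly generated subnilspace of $B$. After passing to its preimage, we may assume that $B$ is compactly generated.

By part (2) there is a proper fibration $q\colon B\to Y$ with $Y$ elementary. Let $K=q(\pi(C))$, and take $K'$ from Proposition \ref{pr:extend} with $k=s$. Since $\pi$ is open, there is a compact set $C'\supseteq C$ with $\pi(C')=q^{-1}(K')$. Let $A'\le A$ be generated by the following three compact sets:
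\begin{itemize}
\item a compact neighborhood of $0$;
\item the differences of points of $C'$ that lie in the same fiber;
\item the discrepancies of the configurations in $C'$ that lie over cubes.
\end{itemize}
Then $A'$ is open and compactly generated. The image of $C'$ in $X/A'$ is compact, and it meets each fiber over $q^{-1}(K')$ exactly once. It is therefore the image of a continuous section, and this section is straight by the choice of $A'$.

Proposition \ref{pr:extend} gives a straight section $\s\colon B\to X/A'$ that agrees with it on $\pi(C)$. Let $X'\subseteq X$ be the preimage of $\s(B)$. It contains $C$, and it is open and closed because $A/A'$ is discrete. Since $\s$ is straight, $X'$ is a torsor over $B$ with group $A'$. Hence it is a compactly generated subnilspace.

It remains to make the sequence increasing. By part (2) and Proposition \ref{pr:extend}(1), $X'$ has a compact subset $C''$ that lies in no proper subset of $X'$ closed under completion. Every subnilspace of $X$ is closed under completion of $(s+1)$-cubes, by uniqueness. So every subnilspace containing $C''$ contains $X'$. We now take a compact exhaustion of $X$, and at each step we add to it the set $C''$ of the previous subnilspace.
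\qed

\section{Real cocycles and Euclidean factors}\label{sc:real}

\subsection{Proof of Theorem \ref{th:real}}

Additivity implies that a cocycle vanishes on cubes of the form $[c,c]$ and changes sign under reflections. We also note the following consequence of Lemma \ref{lm:lift}. If $Y\to Y'$ is a fibration and a cocycle on $Y$ depends only on the image of a cube in $Y'$, then it is the pullback of a cocycle on $Y'$.

We first treat a compactly generated nilspace $Y$ of degree at most $t$. Write $A=A_t(Y)=\R^{a_1}\times\Z^{a_2}\times K$. We use induction on the triple $(n,t,a_1+a_2)$, ordered lexicographically. For $n=0$ a cocycle is just a continuous function, and there is nothing to prove. For $n\ge1$ and $t=0$ the cocycle is zero. So let $n,t\ge1$, and let $\rho$ be a real $n$-cocycle.

\emph{Suppose that $A$ is compact.} Apply Lemma \ref{lm:average} to $Y\to Y/A$. By uniqueness, the functions $u$ obtained over different compact sets fit together into one continuous function. Put
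\[
f(y)=\int_Au(y,a.y)\,da,
\]
where $da$ is the Haar probability measure. Then $u(y,y')=f(y)-f(y')$. Hence $\rho-\partial f$ descends to $Y/A$, which has degree at most $t-1$, and induction applies.

\emph{Suppose that $A$ is not compact.} Let $a$ be a standard basis vector of $\R^{a_1}\times\Z^{a_2}$, and put $j=\min(t,n)$. For $c\in C^{n-j}(Y)$, define $\hat c\colon\{0,1\}^{n-j}\times\{0,1\}^j\to Y$ by
\[
\hat c(\w,\eta)=\begin{cases}a.c(\w)&\text{if }\eta=\vec1,\\ c(\w)&\text{otherwise.}\end{cases}
\]
This is a cube because $j\le t$. The function $c\mapsto\rho(\hat c)$ is an $(n-j)$-cocycle. By induction it equals $(-1)^j\partial g$ for a continuous function $g$.

There is a continuous $f$ with $f\circ a-f=g$. Indeed, the quotient of $Y\times\R$ by $(y,x)\mapsto(a.y,x+g(y))$ is a principal $\R$-bundle over $Y/\Z a$, and such a bundle has a continuous section. Now
\[
\partial f(\hat c)=(-1)^j\partial(f\circ a-f)(c)=\rho(\hat c).
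\]
After replacing $\rho$ by $\rho-\partial f$, we may assume that $\rho(\hat c)=0$ for all $c$.

We claim that
\begin{equation}\label{eq:face}
\rho([a]_F.c)=\rho(c)
\end{equation}
for every $n$-cube $c$ and every face $F$ of codimension $j$. Using permutations and reflections, we may assume that $F=\{\eta=\vec1\}$. Define a configuration on $\{0,1\}^{n-j}\times\{0,1,2\}^j$ by
\[
(\w,\eta)\mapsto c\bigl(\w,\min(\eta_1,1),\dots,\min(\eta_j,1)\bigr),
\]
and then apply $a$ at the points with $\eta=(2,\dots,2)$. Restricting each $\eta_i$ to two values gives a cube. The restriction to $\{0,2\}^j$ is $[a]_F.c$. By additivity, the value of $\rho$ on this cube is the sum of its values on the $2^j$ cubes in which each $\eta_i$ ranges over $\{0,1\}$ or $\{1,2\}$. One of these cubes is $c$, another is $\widehat{c|_F}$, and each of the rest is constant in some direction. This proves \eqref{eq:face}.

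The indicator functions of the faces of codimension $j$ generate $C^n(\cD_t(\Z))$. Hence $\rho$ descends to $Y/\Z a$. For this nilspace $a_1+a_2$ is smaller by one, and induction applies. This settles the compactly generated case.

The same induction gives a fact that we shall use again:
\begin{equation}\label{eq:findim}
\dim\Poly_k(Y,\R)<\infty\qquad\text{if $Y$ is compactly generated.}
\end{equation}
This is clear if $k=0$ or $t=0$. If $A$ is compact, then polynomials descend to $Y/A$ by Lemma \ref{lm:const}. Otherwise, $f\mapsto f\circ a-f$ maps $\Poly_k(Y,\R)$ into $\Poly_{k-1}(Y,\R)$, with kernel $\Poly_k(Y/\Z a,\R)$.

Now let $Y$ be arbitrary and $n\ge1$. Take an exhaustion $Y_1\subseteq Y_2\subseteq\cdots$ as in Theorem \ref{th:GY}(1). The solutions of $\partial f=\rho$ on $Y_i$ form a nonempty affine space $E_i$, which is finite dimensional by \eqref{eq:findim}. For fixed $i$, the images of the restriction maps $E_l\to E_i$ therefore stabilize as $l\to\infty$. The stable images surject onto one another, so we can choose compatible solutions on all the $Y_i$. Together they give a continuous solution on $Y$.
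\qed

\subsection{Deformations of torsors}

A \textbf{family of torsors} of degree $k$ over $Y$ is a principal $A$-bundle over $Y\times[0,1]$ whose restriction $P_t$ to each $Y\times\{t\}$ is a torsor, with the discrepancy jointly continuous in the configuration and in $t$.

\begin{prp}\label{pr:homotopy}
Every torsor with group $\R^d$ splits. If $(P_t)$ is a family of torsors with any locally compact abelian group $A$, and $P_0$ splits, then $P_1$ splits.
\end{prp}

\begin{proof}
A torsor with group $\R^d$ has a continuous section $\s$. By Theorem \ref{th:real}, we have $D(\s\circ c)=\partial f(c)$ for some continuous $f$. Then $(-f).\s$ is straight.

For the second claim, use Lemma \ref{lm:bundle} to extend a straight section $\s_0$ to a continuous family of sections $\s_t$. The cocycles $\rho_t(c)=D(\s_t\circ c)$ are jointly continuous, and $\rho_0=0$.

Take a Lie sequence $(N_j)$ for $A$, and let $\fa_j$ be the Lie algebra of $A/N_j$. The homotopy $\rho_t\bmod N_j$ has a unique lift through $\exp\colon\fa_j\to A/N_j$ that starts at $0$. By uniqueness, the lifts are cocycles, and they are compatible for different $j$. So $\rho_1=\exp\tilde\rho$ for a cocycle $\tilde\rho$ with values in $\fa=\varprojlim\fa_j$, where $\exp\colon\fa\to A$ is the limit of the exponential maps.

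The space $\fa$ is a product of countably many copies of $\R$. Applying Theorem \ref{th:real} in each coordinate, we get $\tilde\rho=\partial f$. Then $\exp(-f).\s_1$ is straight.
\end{proof}

\subsection{Proof of Theorem \ref{th:split}}

We use induction on $s$. Thus we may write $\pi_{s-1}(X)=V\times B'$, where $V=\prod_{i<s}\cD_i(\R^{d_i})$ and the structure groups of $B'$ have compact open subgroups.

The maps $\theta_t(v,b)=(tv,b)$ are morphisms. The torsors $\Hom(\theta_0^*X,\theta_t^*X)$ form a family, and the identity splits the one at $t=0$. By Proposition \ref{pr:homotopy},
\[
X\cong\theta_0^*X=V\times X'',
\]
where $X''$ is the part of $X$ above $\{0\}\times B'$.

Write $A_s(X)=\R^{d_s}\times A'$, where $A'$ has a compact open subgroup, and put $X'=X''/\R^{d_s}$. Then $X''\cong(X''/A')\times_{B'}X'$. The torsor $X''/A'$ has group $\R^{d_s}$, so it splits. Hence $X''\cong\cD_s(\R^{d_s})\times X'$, which proves the decomposition.

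Now suppose that $X$ is strongly connected. We show by induction on $s$ that its structure groups are connected. For compact nilspaces this is known, by \cite[Theorem 1.27]{GMV3} and the discussion after \cite[Theorem 1.23]{GMV3}. Images of $X$ under fibrations are strongly connected, so $A_i(X)$ is connected for $i<s$.

The group $A_s(X)$ is compactly generated by Theorem \ref{th:GY}(1). If it is disconnected, then it has a proper open subgroup $N$ of finite index. Apply the decomposition to $X/N$. A connected group with a compact open subgroup is compact, so the last factor is a compact nilspace. It is strongly connected, and its $s$-th structure group is finite and nontrivial. This contradicts the compact case.

All the structure groups of $X'$ are therefore compact. So $X'$ is compact and strongly connected, and it is an inverse limit of nilmanifolds by \cite[Theorem 1.29]{GMV3}.
\qed

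\section{Actions by translations}\label{sc:dyn}

\subsection{The translation group of an elementary nilspace}

We give $\Aut(Y)$ the topology in which $g_j\to g$ means that $g_j^{\pm1}\to g^{\pm1}$ uniformly on compact sets. It is a closed subgroup of the homeomorphism group of the one-point compactification of $Y$, so it is a Polish group.

\begin{prp}\label{pr:aut}
If $Y$ is elementary, then $\Aut(Y)$ is a Lie group, and its orbits are open.
\end{prp}

The torsors $T_g$ in the proof are the translation bundles of \cite{ACS}. In the compact case they split when $g$ is uniformly close to the identity. We use Proposition \ref{pr:homotopy} instead.

\begin{proof}
We use induction on the degree $s$. If $s\le1$, then $\Aut(Y)=A_1(Y)$. Let $s\ge2$, and write $\pi\colon Y\to B$ for the canonical projection. Put $A=A_s(Y)$, and let $\fa$ be its Lie algebra. There is a continuous homomorphism $\pi_*\colon\Aut(Y)\to\Aut(B)$.

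For $g\in\Aut(B)$, let $T_g$ be the principal bundle whose fiber over $b$ consists of the equivariant maps $Y_b\to Y_{gb}$. Given a configuration $\tau$ in $T_g$ over an $s$-cube of $B$, choose a lift $c$ of that cube to $Y$, and define the discrepancy of $\tau$ to be $-D([c,\tau c])$. This does not depend on $c$, and it makes $T_g$ a torsor of degree $s-1$.

The straight sections of $T_g$ correspond exactly to the translations of $Y$ above $g$. A translation clearly gives a straight section. Conversely, a straight section defines a homeomorphism $\tilde g$ with $D([c,\tilde g^{\pm1}c])=0$ for all $s$-cubes $c$. By additivity, applying $\tilde g^{\pm1}$ to half of an $(s+1)$-dimensional face, or to all of it, does not change its discrepancy. Hence $\tilde g$ is a translation.

If $g$ lies in the identity component $\Aut^\circ(B)$, then a path from the identity to $g$ gives a family of torsors that starts with a split one. By Proposition \ref{pr:homotopy}, $T_g$ splits. So the image of $\pi_*$ contains $\Aut^\circ(B)$.

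The kernel of $\pi_*$ consists of the maps $y\mapsto f(\pi(y)).y$ with $f\in\Poly_{s-1}(B,A)$. Take $K_0\subseteq K'\subseteq B$ from Proposition \ref{pr:extend}, with $k=s-1$ and $K=K_0$. If $f$ is small on $K'$, then its logarithm is a straight section over $K'$ of the trivial torsor with group $\fa$. This logarithm agrees on $K_0$ with some $\tilde f\in\Poly_{s-1}(B,\fa)$. Then $f=\exp\tilde f$ on $K_0$, and hence everywhere. Thus the continuous homomorphism
\[
\exp\colon\Poly_{s-1}(B,\fa)\to\ker\pi_*
\]
has open image. Its domain is finite dimensional by \eqref{eq:findim}. By the open mapping theorem for Polish groups, $\ker\pi_*$ is a Lie group.

By the same theorem, the open subgroup $\pi_*^{-1}(\Aut^\circ(B))$ is a topological extension of one Lie group by another. It is therefore a Lie group \cite{MZ}, and so is $\Aut(Y)$.

The orbits of $\Aut(B)$ are open by induction, and those of $\Aut^\circ(B)$ are then open by Baire's theorem. Since $A\le\Aut(Y)$, the orbit of a point $y$ contains the open set $\pi^{-1}(\Aut^\circ(B).\pi(y))$. Hence all orbits are open.
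\end{proof}

\subsection{Proof of Theorem \ref{th:dyn}}

Let $x_0$ have a dense orbit. Let $S\subseteq H$ be a compact symmetric set that contains the identity and generates a dense subgroup. By Theorem \ref{th:GY}(1), the compact set $S^s.x_0$ lies in a closed, compactly generated subnilspace $Y$.

We show by induction on $l$ that $S^l.x_0\subseteq Y$. For $l>s$, write an element of $S^l$ as $h_1\cdots h_{s+1}h'$, with $h_i\in S$ and $h'\in S^{l-s-1}$. The configuration
\[
\w\mapsto h_1^{\w_1}\cdots h_{s+1}^{\w_{s+1}}h'.x_0
\]
is a cube. Its vertices with $\w\ne\vec1$ lie in $S^{l-1}.x_0\subseteq Y$, so the last vertex lies in $Y$ too. Thus $Y$ is dense, and $X=Y$ is compactly generated.

By Proposition \ref{pr:equivariant}, $(H,X)$ is a proper inverse limit of actions by translations on elementary nilspaces $X_j$. By Proposition \ref{pr:aut}, $G_j=\Aut(X_j)$ is a Lie group whose orbits are open, and therefore also closed. One orbit is dense, so $G_j$ is transitive. Hence $X_j\cong G_j/\Gamma_j$, where $\Gamma_j$ is the stabilizer of a point.
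\qed

\appendix
\section{Topological conditions}

We prove Theorem \ref{th:H5}. Condition (3) implies (2) by Lemma \ref{lm:bundle}, and (2) clearly implies (1).

Assume (1). We show by induction on $i$ that $A=A_i(X)$ is a Lie group. By the homotopy lifting property in Lemma \ref{lm:bundle}, a principal bundle has a continuous section over any embedded closed ball. We use this fact repeatedly.

The space $\pi_i(X)$ is an open image of $X$, so it is locally connected. By induction $\pi_{i-1}(X)$ is a manifold. Hence $\pi_i(X)$ has an open subset homeomorphic to the product of an open ball and $A$. It follows that $A$ is locally connected.

Take a Lie sequence $(N_j)$ for $A$. A closed ball in $A/N_j$ lifts to $A$, which we identify with a fiber in $\pi_i(X)$. From there it lifts to $X$. Covering dimension is monotone for separable metric spaces, so $\dim A/N_j\le\dim X$.

These dimensions are therefore constant from some $j_0$ on. The groups $N_{j_0}/N_j$ are then finite, so $N_{j_0}$ is totally disconnected. The group $A$ has an open subset homeomorphic to the product of an open ball and $N_{j_0}$. Since $A$ is locally connected, $N_{j_0}$ is discrete, and hence finite. So $N_j$ is trivial for large $j$, and $A$ is a Lie group. This proves (3).

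Finally, suppose that $X$ is also connected. Then it is elementary by Theorem \ref{th:GY}(1). By Proposition \ref{pr:aut}, $\Aut(X)$ is a Lie group with open orbits, and by connectedness there is only one orbit.
\qed

\end{document}
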